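\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\alph*)},leftmargin=*}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ob}{\mathcal{O}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Obstructions to the L\'evy-Khinchin decomposition]{On the obstructions to the L\'evy-Khinchin decomposition on group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

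\begin{abstract}
The Gaussian and the non-Gaussian cocycles of a group define two subspaces of its second cohomology, which together decide whether generating functionals admit a L\'evy-Khinchin decomposition. We determine all pairs of subspaces that occur for finitely generated groups with finite second Betti number. For finitely presented groups, the possible sums of the two spaces are exactly the computable subspaces. We deduce that the conditions studied by Franz, Gerhold and Thom are inequivalent already for torsion-free hyperbolic groups, which answers a question of theirs. We also classify the closed oriented $3$-manifold groups on which the decomposition always exists.
\end{abstract}

\maketitle

\section{Introduction}

The formula of L\'evy and Khinchin splits the generator of a convolution semigroup on the real line into a diffusion term and a jump term, and Hunt \cite{hunt} obtained the same splitting on Lie groups. Sch\"urmann \cite{sch90,sch93} asked for an analogue for generating functionals on a $*$-algebra with a character. In this setting the cocycle of a generating functional always splits into a Gaussian and a non-Gaussian part, but the two parts need not have generating functionals of their own. When they always do, the algebra is said to have property (LK).

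Franz, Gerhold and Thom \cite{fgt} compared (LK) with four sufficient conditions. Three of them ask that all cocycles (AC), all Gaussian cocycles (GC), or all non-Gaussian cocycles (NC) admit a generating functional. The fourth, (H$^2$Z), asks that the second cohomology with trivial coefficients be zero. They are related as follows:
\begin{equation}\label{diagram}
\xymatrix@R=0.8pc{
&&{\rm (NC)} \ar@{=>}[dr]&&\\
{\rm (H^2Z)} \ar@{=>}[r]&{\rm (AC)} \ar@{=>}[dr] \ar@{=>}[ur]&& {\rm (GC)} \vee {\rm (NC)} \ar@{=>}[r]&{\rm (LK)}\\
&&{\rm (GC)} \ar@{=>}[ur]&&
}
\end{equation}
The main result of \cite{fgt} states that no arrow can be reversed and that (LK) fails for closed oriented surface groups of genus at least two. Whether the first arrow can be reversed for group algebras was left open \cite[Remark 4.9]{fgt}. Later work has concentrated on compact quantum groups: see \cite{bfg} for quantum permutation groups, \cite{dfks} for universal unitary and orthogonal quantum groups, and \cite{fkls} for $SU_q(N)$ and $U_q(N)$.

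Here we return to group algebras and replace the list of counter-examples by a description of everything that can happen. A cocycle of a group $\Gamma$ has an obstruction class in $H^2(\Gamma,\R)$. The classes of Gaussian and of non-Gaussian cocycles form subspaces $\Ob_G(\Gamma)$ and $\Ob_R(\Gamma)$, and every condition in \eqref{diagram} is a statement about their position in $H^2(\Gamma,\R)$. For instance, (LK) means $\Ob_G\cap\Ob_R=0$.

Our main result is that a pair $(U,W)$ of subspaces of $\R^n$ occurs as $(\Ob_G,\Ob_R)$ for a finitely generated group with second Betti number $n$ if and only if $U$ is rational. There is no condition on $W$. For finitely presented groups, the subspaces that occur as $\Ob_G+\Ob_R$ are exactly those with a basis of computable vectors; see Theorem \ref{thm-pairs}. The existence statements come from Theorem \ref{thm-main}, which enlarges the space $\Ob_R$ of any finitely presented group to any prescribed subspace without changing the cohomology algebra. In particular, (GC) is the weakest condition on this algebra that guarantees (LK), and (H$^2$Z) is the weakest one that guarantees (NC) or (AC).

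All combinations of properties allowed by \eqref{diagram} and by the equivalence of (AC) with (GC)$\wedge$(NC) then occur among torsion-free hyperbolic groups. This answers the question above, for which the Heisenberg group already suffices. It also repairs the last non-implication in \eqref{diagram}: the free product proposed for it in \cite[Section 4.4]{fgt} does not have (LK), see Proposition \ref{prop-free}.

In low dimensions there is much less freedom. By \cite{fgt}, a closed oriented surface group has (LK) exactly when it has (GC) or the surface is a torus. In Theorem \ref{thm-3mfd} we prove the same statement for all closed oriented $3$-manifolds. From dimension four on every finitely presented group is a fundamental group, and (LK) is undecidable for such groups.

Our construction encodes real numbers as frequencies in a subshift, an idea taken from Hochman and Meyerovitch \cite{hm}, and lets finitely many group relations force every cocycle to produce an invariant measure on that subshift. Unwanted homology is then removed, in the spirit of Kan and Thurston \cite{kt}, by the Rips construction of Ollivier and Wise \cite{ow} and by a wreath product.

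Section \ref{sec-prelim} introduces the obstruction spaces and the tools for computing them. Section \ref{sec-real} contains the realization theorems. Section \ref{sec-ex} treats nilpotent groups, products, hyperbolic groups and $3$-manifold groups.

\section{Cocycles, obstruction classes, translation vectors, etc.}\label{sec-prelim}

Let $\Gamma$ be a discrete group. We always equip $\CC\Gamma$ with the trivial character, and we attribute properties of this pair to $\Gamma$. The $*$-representations of $\CC\Gamma$ on pre-Hilbert spaces extend to unitary representations on the completions, and the Hochschild cohomology with trivial coefficients is $H^*(\Gamma,\R)\otimes\CC$. Inner products are linear in the second variable. We write $c(z)$ for the value of a cohomology class $c$ on a homology class $z$.

\begin{definition}
Let $\pi$ be a unitary representation of $\Gamma$ on $H$. A \emph{cocycle} is a map $\eta\colon\Gamma\to H$ with $\eta(gh)=\eta(g)+\pi(g)\eta(h)$. Let $P_G$ be the projection onto the invariant vectors, and put $\eta_G=P_G\eta$ and $\eta_R=\eta-\eta_G$. The cocycle is \emph{Gaussian} if $\eta=\eta_G$ and \emph{non-Gaussian} if $\eta=\eta_R$. A \emph{generating functional for $\eta$} is a function $\psi\colon\Gamma\to\CC$ with
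\begin{equation}\label{eq-psi}
\psi(g^{-1})=\overline{\psi(g)},\qquad \psi(gh)=\psi(g)+\psi(h)+\langle\eta(g^{-1}),\eta(h)\rangle .
\end{equation}
It admits a \emph{L\'evy-Khinchin decomposition} if $\eta_G$ and $\eta_R$ have generating functionals.
\end{definition}

These are the definitions of \cite[Section 2]{fgt}, restricted to group elements. Every generating functional on $\CC\Gamma$ arises in this way and determines $\eta$ up to an isometry of the span of $\eta(\Gamma)$. If functionals for $\eta_G$ and $\eta_R$ exist, they can be chosen with sum $\psi$.

\subsection{The five properties and the spaces \texorpdfstring{$\Ob$, $\Ob_G$, $\Ob_R$}{O, OG, OR}}

The cup product of $\eta$ with itself, taken with respect to the invariant real bilinear form $\im\langle\cdot,\cdot\rangle$, is the real $2$-cocycle
\[
\omega_\eta(g,h)=\im\langle\eta(g),\pi(g)\eta(h)\rangle=-\im\langle\eta(g^{-1}),\eta(h)\rangle .
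\]
Its class $\omega(\eta)\in H^2(\Gamma,\R)$ depends only on the class of $\eta$ in $H^1(\Gamma,\pi)$. We denote by $\Ob(\Gamma)$, $\Ob_G(\Gamma)$ and $\Ob_R(\Gamma)$ the sets of classes $\omega(\eta)$ of all, of all Gaussian, and of all non-Gaussian cocycles. Pull-back along a homomorphism preserves $\Ob$ and $\Ob_G$. Pull-back along an epimorphism also preserves $\Ob_R$.

Part (a) of the next proposition is classical, cf.\ \cite{ps}. The criterion for (LK) is the mechanism behind \cite[Proposition 4.3]{fgt}.

\begin{proposition}\label{prop-dict}\
\begin{enumerate}
\item A cocycle $\eta$ has a generating functional if and only if $\omega(\eta)=0$.
\item $\Ob_G$ and $\Ob_R$ are linear subspaces with sum $\Ob$. If $\Gamma$ is finitely generated, then $\Ob_G$ is spanned by the products $\alpha\cup\beta$ with $\alpha,\beta\in H^1(\Gamma,\R)$.
\item Properties \textnormal{(AC)}, \textnormal{(GC)}, \textnormal{(NC)} and \textnormal{(LK)} are equivalent to $\Ob=0$, $\Ob_G=0$, $\Ob_R=0$ and $\Ob_G\cap\Ob_R=0$, respectively.
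\end{enumerate}
\end{proposition}

\begin{proof}
(a) If \eqref{eq-psi} holds, then $\varphi=\im\psi$ satisfies $\varphi(g)+\varphi(h)-\varphi(gh)=\omega_\eta(g,h)$. Conversely, a real function $\varphi$ with this property is odd, because $\omega_\eta(g,g^{-1})=0$ for all $g$. Then $\psi=-\frac12\|\eta\|^2+i\varphi$ satisfies \eqref{eq-psi}.

(b) The class $\omega(\eta)$ is additive under direct sums, is multiplied by $t^2$ when $\eta$ is multiplied by $t\in\R$, and changes sign on passing to the conjugate Hilbert space. This gives the first claim. A Gaussian cocycle of a finitely generated group is a finite direct sum of homomorphisms $\alpha+i\beta\colon\Gamma\to\CC$, and $\omega(\alpha+i\beta)=2\,\alpha\cup\beta$.

(c) Only (LK) needs an argument. If $\eta$ has a generating functional, then $\omega(\eta_G)=-\omega(\eta_R)$ lies in $\Ob_G\cap\Ob_R$, so (LK) holds if this space is zero. If it contains $c\neq0$, take $\eta_1$ Gaussian with class $c$ and $\eta_2$ non-Gaussian with class $-c$. Then $\eta_1\oplus\eta_2$ has a generating functional, but its Gaussian part $\eta_1$ has none.
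\end{proof}

\subsection{Commuting elements and quotients}

By the mean ergodic theorem, the \emph{translation vector}
\[
\tau(g)=\lim_{k\to\infty}\eta(g^k)/k
\]
exists for every cocycle $\eta$ and every $g\in\Gamma$. For commuting $g,h$, let $g\wedge h\in H_2(\Gamma,\Z)$ be the class of the bar cycle $[g|h]-[h|g]$.

\begin{lemma}\label{lem-tau}
We have $\tau(aga^{-1})=\pi(a)\tau(g)$ for all $a,g\in\Gamma$. If $g$ and $h$ commute, then
\[
\tau(gh)=\tau(g)+\tau(h),\qquad \omega(\eta)(g\wedge h)=2\im\langle\tau(g),\tau(h)\rangle .
\]
\end{lemma}

\begin{proof}
The difference $\eta(ag^ka^{-1})-\pi(a)\eta(g^k)$ is bounded in $k$, which gives the first formula. For commuting $g,h$ it shows that $\pi(g)$ fixes $\tau(h)$, so $\pi(g^k)\eta(h^k)/k\to\tau(h)$. Additivity follows from $\eta(g^kh^k)=\eta(g^k)+\pi(g^k)\eta(h^k)$. Finally $g^k\wedge h^k=k^2(g\wedge h)$, so
\[
\omega(\eta)(g\wedge h)=k^{-2}\bigl(\omega_\eta(g^k,h^k)-\omega_\eta(h^k,g^k)\bigr),
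\]
and we let $k\to\infty$.
\end{proof}

The next lemma rests on known facts about first cohomology due to Delorme, Guichardet and Shalom, see \cite{bhv,gui,shalom}. We include the short arguments.

\begin{lemma}\label{lem-perm}
Let $\Gamma$ be finitely generated, and let $q\colon\Gamma\to\Gamma/N$ be a quotient map.
\begin{enumerate}
\item If $N$ is central, then $\Ob_R(\Gamma)=q^*\Ob_R(\Gamma/N)$.
\item If $\Gamma=\Gamma_1\times\Gamma_2$, then $\Ob_R(\Gamma)=\mathrm{pr}_1^*\Ob_R(\Gamma_1)+\mathrm{pr}_2^*\Ob_R(\Gamma_2)$.
\item If $N$ has Kazhdan's property \textnormal{(T)}, then $q^*$ is bijective on $H^1(\cdot,\R)$ and injective on $H^2(\cdot,\R)$. It maps $\Ob_G(\Gamma/N)$ onto $\Ob_G(\Gamma)$ and $\Ob_R(\Gamma/N)$ onto $\Ob_R(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cocycle that vanishes on $N$ takes values in the $N$-invariant vectors, and hence comes from $\Gamma/N$.

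For (a) and (b), let $\eta$ be a cocycle for a representation without non-zero invariant vectors. Fix a finite symmetric generating set $S$. The cocycles form a Hilbert space with squared norm $\sum_{s\in S}\|\eta(s)\|^2$, and $\eta\mapsto\omega(\eta)(z)$ is continuous for every $z\in H_2(\Gamma,\Z)$. So we may replace $\eta$ by its component orthogonal to the coboundaries without changing $\omega(\eta)$. Orthogonality means $\sum_{s\in S}\eta(s)=0$. For a finite symmetric set $T$, the operator $D_T=\sum_{t\in T}(1-\pi(t))$ is positive and its kernel consists of the $T$-invariant vectors. For commuting $g,h$ we have
\begin{equation}\label{eq-comm}
(1-\pi(g))\eta(h)=(1-\pi(h))\eta(g).
\end{equation}

(a) For central $h$, summing \eqref{eq-comm} over $g\in S$ gives $D_S\eta(h)=0$, so $\eta(h)=0$.

(b) Take $S=S_1\sqcup S_2$ with $S_i\subseteq\Gamma_i$, and put $\xi=\sum_{s\in S_1}\eta(s)=-\sum_{s\in S_2}\eta(s)$. Summing \eqref{eq-comm} over $S_1\times S_2$ gives $D_S\xi=0$, so $\xi=0$. Summing over one of the two sets now shows that $\eta(\Gamma_2)\subseteq H^{\Gamma_1}$ and $\eta(\Gamma_1)\subseteq H^{\Gamma_2}$. These subspaces are $\Gamma$-invariant and orthogonal, since their projections commute and have product $P_G=0$. So $\eta$ is the direct sum of two cocycles pulled back from the factors.

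(c) We have $H^1(N,\R)=0$, so the first claim follows from the five-term exact sequence. Every cocycle of $N$ is a coboundary \cite[Theorem 2.12.4]{bhv}, so every cocycle of $\Gamma$ is cohomologous to one that vanishes on $N$. Apply this to trivial representations and to representations without invariant vectors.
\end{proof}

\section{Group (co-)homology with prescribed obstructions}\label{sec-real}

If $H_2(\Gamma,\Q)$ has finite dimension $n$, a basis of it identifies $H^2(\Gamma,\R)$ with $\R^n$. A subspace is \emph{rational} if it has a basis in $\Q^n$. It is \emph{computable} if it has a basis of vectors whose coordinates can be approximated to any given precision by an algorithm. Neither notion depends on the basis of $H_2(\Gamma,\Q)$. A group is \emph{$\Q$-acyclic} if it has the rational homology of a point. An epimorphism with $\Q$-acyclic kernel induces an isomorphism of rational and of real cohomology algebras.

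\begin{theorem}\label{thm-main}
Let $\Gamma_0$ be a finitely presented group and $W$ a linear subspace of $H^2(\Gamma_0,\R)$. The following are equivalent.
\begin{enumerate}
\item $W$ contains $\Ob_R(\Gamma_0)$.
\item There are a finitely generated group $\Gamma$ and an epimorphism $q\colon\Gamma\to\Gamma_0$ with $\Q$-acyclic kernel such that $\Ob_G(\Gamma)=q^*\Ob_G(\Gamma_0)$ and $\Ob_R(\Gamma)=q^*W$.
\end{enumerate}
If these conditions hold and $W$ is computable, then $\Gamma$ can be chosen finitely presented.
\end{theorem}

The proof needs two propositions. The first uses the following known results.

\begin{description}
\item[Simulation {\cite{as,drs}}] Let $Y\subseteq\mathcal A^{\Z}$ be a subshift defined by a recursively enumerable set of forbidden words. There are a subshift of finite type $X\subseteq\mathcal B^{\Z^2}$ and a map $\mathcal B\to\mathcal A$ of finite alphabets that sends $X$ onto the set of configurations whose rows all equal one and the same element of $Y$.
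\item[Rips construction {\cite[Theorem 1.1 and Section 2]{ow}}] Every finitely generated group $K$ is a quotient $\Delta/N$, where $N$ has property (T) and $\Delta$ is finitely generated, torsion-free and of dimension at most two. If $K$ is finitely presented, then $\Delta$ can be chosen hyperbolic, and in particular finitely presented.
\end{description}

\begin{proposition}\label{prop-block}
For every linear subspace $W\subseteq\R^n$ there are a finitely generated group $\Delta$, with $H_j(\Delta,\Q)=0$ for $j\ne0,2$, and classes $z_1,\dots,z_n\in H_2(\Delta,\Z)$ such that
\begin{equation}\label{eq-eval}
\{(c(z_1),\dots,c(z_n)) : c\in\Ob(\Delta)\}=W .
\end{equation}
If $W$ is computable, then $\Delta$ can be chosen finitely presented.
\end{proposition}

\begin{proof}
In Steps 1--4 we assume $W=\R w$ with $w\in[-1,1]^n$, where $w$ is computable if $W$ is. We construct a group $K$ with $H_1(K,\Q)=0$ that satisfies \eqref{eq-eval}.

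\emph{Step 1: a subshift.} Let $Y$ be the set of sequences $(y_k)\in(\{\pm1\}^n)^\Z$ such that
\[
\Bigl|\sum_{k\in I}y_k^j-|I|\,w_j\Bigr|\le2\qquad\text{for all $j$ and all finite intervals $I\subseteq\Z$.}
\]
It is not empty: take $y_k^j=2(\lfloor(k+1)\theta_j\rfloor-\lfloor k\theta_j\rfloor)-1$ with $\theta_j=(1+w_j)/2$.

We choose $r\ge n$ and a non-empty closed shift-invariant subset $X$ of $\Omega=(\{\pm1\}^r)^{\Z^2}$ such that the first $n$ coordinates of each row of each point of $X$ form a sequence in $Y$. In general we take $r=n$ and all configurations with rows in $Y$. If $w$ is computable, the words that violate the inequalities are recursively enumerable. We then take $X$ of finite type by the simulation theorem, encoding the alphabet $\mathcal B$ in the additional coordinates. In both cases $\Omega\setminus X$ is the union of all translates of a countable family $\mathcal F$ of cylinder sets, and $\mathcal F$ is finite if $w$ is computable.

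Let $B\cong\bigoplus_{\Z^2}(\Z/2)^r$ be the multiplicative group of functions on $\Omega$ generated by the coordinate functions. It is the dual of the compact group $\Omega$, so $C^*(B)=C(\Omega)$. Let $b_1,\dots,b_n\in B$ be the first $n$ coordinates at the origin. For $Z\in\mathcal F$, a product of factors $1\pm b$ gives a positive multiple $e_Z$ of the indicator function of $Z$. We expand it as
\[
e_Z=\sum_{b\in B_Z}m_{Z,b}\,b ,
\]
with $B_Z\subseteq B$ finite and $m_{Z,b}\in\Z$.

\emph{Step 2: the group.} Let $L=(B\rtimes\Z^2)\times\langle J\rangle$, where $\Z^2$ acts by shifts and $J$ has order two. This group is finitely generated and recursively presented, so it embeds in a finitely presented group $\Lambda$ by Higman's theorem \cite{higman}. We may take $\Lambda$ perfect. Indeed, $\Lambda*\Z$ has finitely many generators of infinite order, and we amalgamate along each of them a non-trivial torsion-free finitely presented perfect group.

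Let $K$ be obtained from $\Lambda$ by adding generators $x,y$ and the following relations.
\begin{enumerate}[label=(R\arabic*)]
\item $x$ and $y$ commute with the two generators of $\Z^2$, and $JxJ=x^{-1}$, $JyJ=y^{-1}$.
\item For each $Z\in\mathcal F$, the elements $bxb^{-1}$ with $b\in B_Z$ commute with each other, and $\prod_{b\in B_Z}(bxb^{-1})^{m_{Z,b}}=1$.
\item $y$ commutes with $b_jxb_j^{-1}$ for $j=1,\dots,n$.
\end{enumerate}
Then $K$ is finitely generated, and finitely presented if $\mathcal F$ is finite. Since $\Lambda$ is perfect, (R1) gives $H_1(K,\Q)=0$. Put $z_j=y\wedge b_jxb_j^{-1}$.

\emph{Step 3: every cocycle gives a multiple of $w$.} Let $\eta$ be a cocycle of $K$ for a representation $\pi$. The resulting representation of $B$ extends to $C(\Omega)$, so there is a complex measure $\nu$ on $\Omega$ with
\[
\int f\,d\nu=\langle\tau(y),\pi(f)\tau(x)\rangle,\qquad f\in C(\Omega).
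\]
By (R1) and Lemma \ref{lem-tau}, the vectors $\tau(x)$ and $\tau(y)$ are $\Z^2$-invariant, so $\nu$ is shift-invariant. By (R2) and the same lemma, $\pi(e_Z)\tau(x)=0$, so $|\nu|(Z)=0$ for $Z\in\mathcal F$. Hence $\nu$ is concentrated on $X$. On $X$, the average of $k$ consecutive horizontal translates of $b_j$ differs from $w_j$ by at most $2/k$. Therefore $\int b_j\,d\nu=w_j\nu(X)$, and
\begin{equation}\label{eq-w}
\omega(\eta)(z_j)=2\im\langle\tau(y),\pi(b_j)\tau(x)\rangle=2w_j\im\langle\tau(y),\tau(x)\rangle .
\end{equation}

\emph{Step 4: a non-zero multiple occurs.} Since $\Z^2$ is amenable, $X$ carries an invariant probability measure $\mu$. Let $L$ act on $L^2(X,\mu)$, with $B$ acting by multiplication, $\Z^2$ by shifts and $J$ by $-1$. The induced representation of $\Lambda$ acts on a space $H$ that contains $L^2(X,\mu)$ as an $L$-subrepresentation. Let $y$ and $x$ act on $H$ as the translations by the constant functions $1$ and $i$. Then $bxb^{-1}$ acts as the translation by $ib$. Translations commute and $e_Z=0$ on $X$, so (R1)--(R3) hold. We obtain an affine isometric action of $K$, and the cocycle $\eta(g)=g\cdot0$ has $\tau(y)=1$ and $\tau(x)=i$. By \eqref{eq-w}, $\omega(\eta)(z_j)=2w_j$.

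\emph{Step 5: the general case.} For arbitrary $W$, carry out the construction for each vector of a basis. Let $K$ be the direct product of the resulting groups, and let $z_j$ be the sum of their $j$-th classes. Restricting cocycles to the factors, and pulling them back from the factors, gives the two inclusions in \eqref{eq-eval} for $K$.

Finally, let $\Delta\to K$ be given by the Rips construction. By Lemma \ref{lem-perm}(c), we have $H_1(\Delta,\Q)=0$, the map $H_2(\Delta,\Q)\to H_2(K,\Q)$ is onto, and $\Ob(\Delta)$ is the pull-back of $\Ob(K)$. After multiplication by a common positive integer the $z_j$ lift to $H_2(\Delta,\Z)$, and the lifts satisfy \eqref{eq-eval}.
\end{proof}

\begin{proposition}\label{prop-acyclic}
Let $\Delta$ be a finitely generated group with $H_j(\Delta,\Q)=0$ for $j\ne0,2$. Put $C=H_2(\Delta,\Z)$, so that $H^2(\Delta,\R)=\operatorname{Hom}(C,\R)$. There is a central extension
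\[
0\to C\to\tilde\Pi\to\Pi\to1,
\]
with class $u\in H^2(\Pi,C)$, such that $\tilde\Pi$ is finitely generated and $\Q$-acyclic and
\[
\Ob_R(\Pi)=\{\lambda_*u:\lambda\in\Ob(\Delta)\}.
\]
If $\Delta$ is finitely presented, then so is $\tilde\Pi$.
\end{proposition}

\begin{proof}
Let $I=\{1,2,3\}\times\mathbb N$. Let $R$ be the group of permutations of $I$ that have the form $(i,k)\mapsto(\sigma(i),k+m_i)$ for large $k$, with $\sigma\in S_3$ and $m_i\in\Z$. It contains Houghton's group on three rays with index six. That group is finitely presented \cite{brown} and isomorphic to its point stabilizers. So $R$ is finitely presented and acts $2$-transitively with finitely generated stabilizers. Let $F$ be the subgroup of finitely supported permutations. Then
\[
R/F\cong\{m\in\Z^3:m_1+m_2+m_3=0\}\rtimes S_3 .
\]
This group is $\Q$-acyclic, because neither the two-dimensional irreducible representation of $S_3$ nor its exterior square has non-zero invariant vectors.

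Let $\Pi=\Delta^{(I)}\rtimes R$ be the restricted wreath product. By the universal coefficient theorem there is a central extension $\tilde\Delta$ of $\Delta$ by $C$ whose class induces the identity map of $H_2(\Delta,\Z)$. Let $\tilde\Pi$ be the quotient of $\tilde\Delta^{(I)}\rtimes R$ by the kernel of the summation map $C^{(I)}\to C$. This is a central extension of $\Pi$ by $C$.

\emph{Finiteness.} The five-term sequence gives $C\subseteq[\tilde\Delta,\tilde\Delta]$. As $C$ is central, lifts of generators of $\Delta$ therefore generate $\tilde\Delta$, and so $\tilde\Pi$ is finitely generated. By \cite[Theorem 1.1]{corn}, a permutational wreath product of finitely presented groups is finitely presented if the point stabilizers are finitely generated and there are finitely many orbits on pairs. So if $\Delta$ is finitely presented, then so is $\Pi$. In that case $C$ is finitely generated, and $\tilde\Pi$ is finitely presented too.

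\emph{Acyclicity.} Put $\Pi_0=\Delta^{(I)}\rtimes F$ and $V=C\otimes\Q$, placed in degree two. The group $\Pi_0$ is the increasing union of the groups $\Delta^m\rtimes S_m$, and
\[
H_*(\Delta^m\rtimes S_m,\Q)=\bigl((\Q\oplus V)^{\otimes m}\bigr)_{S_m}=\bigoplus_{k\le m}\Sym^kV .
\]
The class $u$ defines a map $f\colon B\Pi_0\to K(C,2)$, and $H_*(K(C,2),\Q)=\Sym V$ with the Pontryagin product. On $(B\Delta)^m$ the map $f$ is the sum of the $m$ maps that classify $\tilde\Delta$. Hence $f_*$ sends $v_1\otimes\dots\otimes v_k\otimes1\otimes\dots\otimes1$ to $v_1\cdots v_k$. Letting $m\to\infty$, we see that $f$ is a rational homology isomorphism. Its target is simply connected, so its homotopy fibre has the rational homology of a point by the Serre spectral sequence. This fibre is the classifying space of the preimage $\tilde\Pi_0\subseteq\tilde\Pi$ of $\Pi_0$. Thus $\tilde\Pi_0$ and $\tilde\Pi/\tilde\Pi_0\cong R/F$ are $\Q$-acyclic, and so is $\tilde\Pi$.

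\emph{Obstructions.} The five-term sequence now shows that $H^1(\Pi,\R)=0$, so that $\Ob_R(\Pi)=\Ob(\Pi)$, and that every class in $H^2(\Pi,\R)$ equals $\lambda_*u$ for some $\lambda\colon C\to\R$. The restriction of $\lambda_*u$ to a coordinate copy of $\Delta$ is $\lambda$. So $\lambda_*u\in\Ob(\Pi)$ implies $\lambda\in\Ob(\Delta)$. Conversely, let $\eta\colon\Delta\to H$ be a cocycle with class $\lambda$. Let $\Delta^{(I)}$ act on $\ell^2(I,H)$ by the associated affine action in each coordinate, and let $R$ permute the coordinates. The class of the resulting cocycle of $\Pi$ restricts to $\lambda$, so it is $\lambda_*u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(b) implies (a), because $q^*$ is injective and maps $\Ob_R(\Gamma_0)$ into $\Ob_R(\Gamma)$.

Assume (a). Identify $H^2(\Gamma_0,\R)$ with $\R^n$ by a basis $a_1,\dots,a_n$ of $H_2(\Gamma_0,\Z)$ modulo torsion. Take $\Delta$ and $z_1,\dots,z_n\in C$ from Proposition \ref{prop-block}, and $\Pi$, $\tilde\Pi$, $u$ from Proposition \ref{prop-acyclic}. Choose $v\in H^2(\Gamma_0,C)$ inducing the homomorphism $H_2(\Gamma_0,\Z)\to C$ that kills the torsion and sends $a_j$ to $z_j$. Then \eqref{eq-eval} says that
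\begin{equation}\label{eq-v}
\{\lambda_*v:\lambda\in\Ob(\Delta)\}=W .
\end{equation}
Let $\tilde\Gamma_0$ be the central extension with class $v$, and put
\[
\Gamma=(\tilde\Gamma_0\times\tilde\Pi)/\{(c,-c):c\in C\}.
\]
There are epimorphisms $q\colon\Gamma\to\Gamma_0$ and $p\colon\Gamma\to\Pi$, and $\ker q\cong\tilde\Pi$. So $\ker q$ is $\Q$-acyclic and $\Gamma$ is finitely generated. If $W$ is computable, then $\Gamma$ is finitely presented. Proposition \ref{prop-dict}(b) gives $\Ob_G(\Gamma)=q^*\Ob_G(\Gamma_0)$.

The group $\Gamma$ is the central extension of $\Gamma_0\times\Pi$ by $C$ with class $\mathrm{pr}_1^*v+\mathrm{pr}_2^*u$. This class vanishes when pulled back to $\Gamma$, so $p^*u=-q^*v$. By Lemma \ref{lem-perm}(a),(b), Proposition \ref{prop-acyclic} and \eqref{eq-v},
\[
\Ob_R(\Gamma)=q^*\Ob_R(\Gamma_0)+p^*\Ob_R(\Pi)=q^*\bigl(\Ob_R(\Gamma_0)+W\bigr)=q^*W.\qedhere
\]
\end{proof}

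\begin{corollary}\label{cor-opt}
Consider a condition on finitely presented groups that depends only on the graded algebra $H^*(\Gamma,\CC)$. If it implies \textnormal{(LK)}, then it implies \textnormal{(GC)}. If it implies \textnormal{(NC)}, then it implies \textnormal{(H$^2$Z)}.
\end{corollary}

\begin{proof}
Let $\Gamma_0$ satisfy the condition and apply Theorem \ref{thm-main} with $W=H^2(\Gamma_0,\R)$. The group $\Gamma$ satisfies the condition too. It has (LK) only if $\Ob_G(\Gamma_0)=0$, and (NC) only if $W=0$.
\end{proof}

We can now say which obstruction spaces occur. In the next theorem, $\Gamma$ ranges over groups together with a basis of $H_2(\Gamma,\Q)$ of length $n$.

\begin{theorem}\label{thm-pairs}
Let $U$ and $W$ be linear subspaces of $\R^n$.
\begin{enumerate}
\item There is a finitely generated $\Gamma$ with $\Ob_G(\Gamma)=U$ and $\Ob_R(\Gamma)=W$ if and only if $U$ is rational. If moreover $W$ is computable, then $\Gamma$ can be chosen finitely presented.
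\item There is a finitely presented $\Gamma$ with $\Ob(\Gamma)=W$ if and only if $W$ is computable.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The space $\Ob_G$ is rational by Proposition \ref{prop-dict}(b). For the converse, let $\Theta=\Z^2\rtimes SL_2(\Z)$, and let $e_1,e_2$ be the standard basis of $\Z^2$. The group $SL_2(\Z)$ is $\Q$-acyclic, and it has no homology with coefficients in $\Q^2$, since a central element acts there by $-1$. So $\Theta$ has the rational homology of a $2$-sphere, with $H_2$ spanned by $e_1\wedge e_2$. All elements $e_2+ke_1$ are conjugate in $\Theta$. By Lemma \ref{lem-tau}, $\|\tau(e_2)+k\tau(e_1)\|$ is therefore independent of $k$ for every cocycle. Thus $\tau(e_1)=0$, and $\Ob(\Theta)=0$.

Let $U$ be rational of dimension $d$, and put $\Gamma_0=\Z\times\mathbb F_d\times\Theta^{n-d}$, where $\mathbb F_d$ is free of rank $d$. By the K\"unneth formula, $H_2(\Gamma_0,\Q)$ has dimension $n$ and $\Ob_G(\Gamma_0)$ has dimension $d$. So $\Ob_G(\Gamma_0)=U$ for a suitable basis. Lemma \ref{lem-perm}(b) gives $\Ob_R(\Gamma_0)=0$, so Theorem \ref{thm-main} applies to every $W$.

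(b) Sufficiency is (a) with $U=0$. For necessity, write $\Gamma=\mathbb F/N$ with $\mathbb F$ free of finite rank and $N$ recursively enumerable, and let $|\cdot|$ be the word length on $\mathbb F$. Let $\mathcal K$ be the set of positive semidefinite kernels $\kappa$ on $\mathbb F$ such that
\begin{gather*}
|\kappa(g,h)|\le|g|\,|h|,\qquad \kappa(r,r)=0,\\
\kappa(ag,ah)-\kappa(ag,a)-\kappa(a,ah)+\kappa(a,a)=\kappa(g,h)
\end{gather*}
for all $a,g,h\in\mathbb F$ and $r\in N$. These are exactly the kernels $\langle\eta(g),\eta(h)\rangle$ of the cocycles of $\Gamma$ that have norm at most one on the generators; the representation is recovered from $\pi(a)\eta(g)=\eta(ag)-\eta(a)$. The set $\mathcal K$ lies in a compact product of discs. It is defined by a recursively enumerable list of non-strict polynomial inequalities over $\Q$ in the real and imaginary parts of the $\kappa(g,h)$.

Fix bar cycles that represent the basis of $H_2(\Gamma,\Q)$. Then the $j$-th coordinate of $\omega(\eta)$ is a finite rational linear combination $\ell_j(\kappa)$ of numbers $\im\kappa(g,h)$. The image of $\mathcal K$ under $(\ell_1,\dots,\ell_n)$ is convex and symmetric and spans $\Ob(\Gamma)$, so it is a neighbourhood of $0$ in $\Ob(\Gamma)$. Let $d=\dim\Ob(\Gamma)$, and order the coordinates so that the first $d$ of them are independent on $\Ob(\Gamma)$. For a small rational $t>0$, the image then contains the basis $v_1,\dots,v_d$ of $\Ob(\Gamma)$ determined by $v_{ik}=t\delta_{ik}$ for $k\le d$.

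Fix $i$, and add the equations $\ell_k=t\delta_{ik}$, $k\le d$, to the list. The solution set is non-empty, and $\ell_j=v_{ij}$ on it for every $j$. By compactness, $v_{ij}$ lies in a rational interval $(a,b)$ if and only if finitely many members of the list imply $a<\ell_j<b$. Each such implication is decidable by Tarski's theorem. Searching through them computes $v_{ij}$ to any precision.
\end{proof}

\begin{remark}
For finitely presented groups with (GC) we have $\Ob_R=\Ob$, so the possible spaces $\Ob_R$ are exactly the computable ones. Without (GC), our argument only shows that $\Ob_G+\Ob_R$ is computable. We do not know whether $\Ob_R$ itself must be.
\end{remark}

\section{Examples}\label{sec-ex}

We now turn to specific classes of groups. The results are located as follows.
\begin{center}
\begin{tabular}{rl}
(AC) without (H$^2$Z): & \ref{ex-nil}\\
(LK) without (GC) or (NC): & \ref{ex-prod}\\
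all combinations, for hyperbolic groups: & \ref{ex-hyp}\\
classification of (LK) in dimension three: & \ref{ex-3mfd}
\end{tabular}
\end{center}

\subsection{The Heisenberg group}\label{ex-nil}

\begin{proposition}\label{prop-nil}
Finitely generated nilpotent groups have \textnormal{(NC)}. The integral Heisenberg group has \textnormal{(AC)} but not \textnormal{(H$^2$Z)}.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem-perm}(a) by induction on the nilpotency class. The Heisenberg group is the central extension of $\Z^2$ whose class is the cup product of the two coordinates. Its first cohomology is pulled back from $\Z^2$, and this product vanishes after the pull-back, so $\Ob_G=0$. By Poincar\'e duality, its second cohomology has dimension two.
\end{proof}

\subsection{Free and direct products}\label{ex-prod}

Let $p2=\Z^2\rtimes\{\pm1\}$. It is stated in \cite[Proposition 4.7]{fgt} that $\Z^k*p2$ has (LK) for $k\ge2$. The argument overlooks that a non-Gaussian cocycle can become Gaussian when it is restricted to a free factor.

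\begin{proposition}\label{prop-free}\
\begin{enumerate}
\item For $k\ge2$, the group $\Z^k*L$ has \textnormal{(LK)} if and only if $L$ is trivial. In particular, no algorithm decides \textnormal{(LK)} from a finite presentation.
\item The group $\Z^2\times p2$ has \textnormal{(LK)}, but neither \textnormal{(GC)} nor \textnormal{(NC)}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The group $\Z^k$ has (NC). If $L$ is non-trivial, choose a non-zero unitary representation of $L$ without invariant vectors and a unit vector $\xi$ in it. Let $\Z^k$ act trivially, and let $\chi(m)=m_1+im_2$ for $m\in\Z^k$. Consider the cocycles of $\Z^k*L$ that vanish on $L$ and equal $\chi$ and $\chi\xi$, respectively, on $\Z^k$. The first is Gaussian and the second is non-Gaussian. They have the same non-zero class in $H^2(\Z^k*L,\R)=H^2(\Z^k,\R)\oplus H^2(L,\R)$, so (LK) fails. Triviality of a finitely presented group is undecidable by the Adian--Rabin theorem.

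(b) We have $H^1(p2,\R)=0$ and $H^2(p2,\R)=\R$. The action of $p2$ on $\CC$ by the maps $z\mapsto\pm z+m_1+im_2$ has non-zero class by Lemma \ref{lem-tau}, as in \cite[Section 4.3]{fgt}. By Proposition \ref{prop-dict}(b) and Lemma \ref{lem-perm}(b), the spaces $\Ob_G$ and $\Ob_R$ of the product are the two summands of $H^2(\Z^2,\R)\oplus H^2(p2,\R)$.
\end{proof}

\subsection{Hyperbolic groups}\label{ex-hyp}

Since (AC) is equivalent to (GC)$\wedge$(NC), Diagram \eqref{diagram} leaves six possibilities for a group.

\begin{theorem}\label{thm-hyp}
Each of the following occurs for a torsion-free hyperbolic group:
\begin{enumerate}
\item \textnormal{(H$^2$Z)} holds;
\item \textnormal{(AC)} holds and \textnormal{(H$^2$Z)} fails;
\item \textnormal{(GC)} holds and \textnormal{(NC)} fails;
\item \textnormal{(NC)} holds and \textnormal{(GC)} fails;
\item \textnormal{(LK)} holds, while \textnormal{(GC)} and \textnormal{(NC)} fail;
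\item \textnormal{(LK)} fails.
\end{enumerate}
\end{theorem}

\begin{proof}
Free groups satisfy (a). For (b)--(f), let $U_1,U_2$ be the coordinate axes of $\R^2$, and apply Theorem \ref{thm-pairs}(a) to the pairs $(0,0)$, $(0,U_1)$, $(U_1,0)$, $(U_1,U_2)$ and $(U_1,U_1)$. This gives finitely presented examples. By Lemma \ref{lem-perm}(c), the Rips construction turns them into torsion-free hyperbolic ones.
\end{proof}

\subsection{The fundamental group of a closed oriented \texorpdfstring{$3$}{3}-manifold}\label{ex-3mfd}

Let $M$ be a closed connected oriented $3$-manifold and $\Gamma=\pi_1M$. Covers are connected, and (co-)homology has rational coefficients unless indicated otherwise. We have $H^1(\Gamma)=H^1(M)$ and $H^2(\Gamma)\subseteq H^2(M)$. By Poincar\'e duality, $\Gamma$ has (GC) if and only if the triple product $(\alpha\cup\beta\cup\gamma)([M])$ vanishes identically on $H^1(M)$.

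\begin{theorem}\label{thm-3mfd}
The group $\pi_1M$ has \textnormal{(LK)} if and only if the triple product on $H^1(M)$ vanishes or $\pi_1M\cong\Z^3$.
\end{theorem}

Sufficiency follows from Propositions \ref{prop-dict} and \ref{prop-nil}. Necessity follows from the next two lemmas, which concern this condition on a subspace $E\subseteq H^1(M)$:
\begin{itemize}
\item[$(*)$] $E$ has dimension three, the triple product is non-zero on $E$, and for each $\alpha\in E$ the map $p^*\alpha\cup\cdot\,\colon H^1(M')\to H^2(M')$ has the same rank for all finite covers $p\colon M'\to M$.
\end{itemize}

\begin{lemma}\label{lem-star}
If $\Gamma$ has \textnormal{(LK)} and the triple product is non-zero, then some $E$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Let $p\colon M'\to M$ be a finite cover with group $\Gamma'$, and let $p_!$ be the transfer. Then $H^1(M')=p^*H^1(M)\oplus\ker p_!$. Let $\beta,\gamma\in\ker p_!$. By Shapiro's lemma, $\beta+i\gamma$ corresponds to a cocycle $\eta$ of $\Gamma$ in $\ell^2(\Gamma/\Gamma')$. Its Gaussian part is a multiple of $p_!(\beta+i\gamma)=0$. The inner product is the sum over the sheets, so $\omega(\eta)=2p_!(\beta\cup\gamma)$.

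Let $Z\subseteq H^2(M)$ be the span of all these classes, over all finite covers, and let $U=H^1(M)\cup H^1(M)$ be the span of the cup products. Then $Z\subseteq\Ob_R$ and $U\subseteq\Ob_G$, so $Z\cap U=0$. The annihilators under Poincar\'e duality therefore satisfy $Z^\perp+U^\perp=H^1(M)$. As $U^\perp$ is the radical of the triple product, this product is non-zero on some three-dimensional $E\subseteq Z^\perp$.

Let $\alpha\in E$ and $\beta\in\ker p_!$. The number $(p^*\alpha\cup\beta\cup\gamma)([M'])$ vanishes for $\gamma\in\ker p_!$, because $\alpha\in Z^\perp$. It vanishes for $\gamma\in p^*H^1(M)$ by the projection formula. So $p^*\alpha\cup\beta=0$. Thus $p^*\alpha\cup H^1(M')=p^*(\alpha\cup H^1(M))$, and $p^*$ is injective.
\end{proof}

For the second lemma we use geometrization and the residual finiteness of $3$-manifold groups, see \cite{afw}, together with the following facts about a closed oriented irreducible $M$.
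\begin{enumerate}[label=(F\arabic*)]
\item Every finite cover of a JSJ piece of $M$ is covered by a component of the preimage of that piece in some finite cover of $M$ \cite[Theorem A]{wz}.
\item If all JSJ pieces are hyperbolic, then $\Gamma$ is hyperbolic relative to the groups of the JSJ tori \cite{dahmani}. Moreover, $\Gamma$ is virtually compact special, by \cite{agol} if there are no tori and by \cite{tidmore} otherwise.
\item In a relatively hyperbolic, compact special group, every fully relatively quasiconvex subgroup is a retract of a subgroup of finite index \cite[Theorem 5.8]{cdw}. Here \emph{fully} means that its intersection with each maximal parabolic subgroup is finite or of finite index in that subgroup.
\item In the situation of (F2), let $A,A'\le\Gamma$ satisfy $A\cap A'=1$. Suppose that both are maximal parabolic, or that $\Gamma$ is hyperbolic and both are quasiconvex. Then suitable subgroups of finite index in $A$ and $A'$ generate their free product, and this product is fully relatively quasiconvex. See \cite[Theorem 1.1]{mp} for the first case and \cite{gitik}, \cite[Theorem 2]{mps} for the second.
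\end{enumerate}

\begin{lemma}
If some $E\subseteq H^1(M)$ satisfies $(*)$, then $\Gamma\cong\Z^3$.
\end{lemma}

\begin{proof}
Condition $(*)$ passes to finite covers, so Steps 1--3 apply to all of them.

\emph{Step 1: two independent classes $\beta,\gamma\in E$ cannot both vanish on a connected, closed, oriented, non-separating surface $F\subseteq M$.} Suppose they do, and complete them to a basis $\alpha,\beta,\gamma$ of $E$. Represent these classes by closed forms, with $\beta$ and $\gamma$ vanishing near $F$. The $m$-fold cyclic cover $M'$ dual to $F$ contains $m$ disjoint copies of $M\setminus F$. Let $\beta_i,\gamma_i$ be the lifts of $\beta,\gamma$ to the $i$-th copy, extended by zero. Then
\[
\int_{M'}p^*\alpha\wedge\beta_i\wedge\gamma_j=\delta_{ij}\int_M\alpha\wedge\beta\wedge\gamma .
\]
So the rank in $(*)$ is at least $m$ for every $m$, which is impossible.

\emph{Step 2: $M$ is irreducible.} By Step 1, no finite cover contains a non-separating sphere. Suppose $M=M_1\#M_2$ with neither summand a sphere. Then both $\pi_1M_i$ have non-trivial finite quotients. In the cover defined by the product of these quotients, the lifts of the connected sum sphere cut out pieces with at least two boundary spheres each. The dual graph thus contains a cycle, which gives a non-separating sphere. So $M$ is irreducible. As $\Gamma$ is infinite, $M$ is aspherical and $\Gamma$ is torsion-free.

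\emph{Step 3: $M$ contains no $\Sigma\times S^1$, where $\Sigma$ is oriented of genus two with one boundary component.} Otherwise some primitive class in $H_1(\Sigma,\Z)=\Z^4$ is annihilated by $E$. It is represented by a non-separating simple closed curve $c$. The torus $c\times S^1$ is non-separating, and a two-dimensional subspace of $E$ vanishes on it. This contradicts Step 1.

\emph{Step 4: reduction to hyperbolic pieces.} Suppose that a torus bundle finitely covers $M$. Its first Betti number is at least three, so it is the $3$-torus. Then $\Gamma$ is virtually $\Z^3$ and maps onto $\Z^3$. The kernel is finite, hence trivial, and we are done.

Otherwise, by geometrization, we may pass to a finite cover in which every JSJ piece is hyperbolic or Seifert fibred over a hyperbolic orbifold. A Seifert piece is finitely covered by a circle bundle over an oriented surface of genus at least two, and all further finite covers are of the same kind. Such bundles contain $\Sigma\times S^1$. By (F1) and Step 3, all pieces are therefore hyperbolic. By (F2) we may also assume that $\Gamma$ is compact special. It remains to derive a contradiction in this case.

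\emph{Step 5: a surface on which $E$ does not vanish.} Let $S$ be a JSJ torus if there is one. If not, let $S\to M$ be a closed oriented quasi-Fuchsian surface, which exists by \cite{km}. The group $A=\pi_1S$ is fully relatively quasiconvex. By (F3) it is a retract of a subgroup of finite index, and hence separable. Up to homotopy, $S$ embeds in the cover with group $A$. By \cite[Lemma 1.4]{scott} it then embeds in a finite cover, which we may choose so that its group retracts onto $A$. The retraction shows that $[S]\ne0$ in this cover, so $S$ is non-separating there. By Step 1, some $\alpha\in E$ is non-zero on $S$.

\emph{Step 6: two independent lifts.} Choose $g\in\Gamma$ with $A\cap gAg^{-1}=1$. For a torus any $g\notin A$ will do, and in the quasi-Fuchsian case we take $g$ moving the limit set of $A$ off itself. By (F4) and (F3), there are subgroups $A_1\le A$ and $A_2\le gAg^{-1}$ of finite index and a finite cover $p\colon M'\to M$ such that $\pi_1M'$ retracts onto $A_1*A_2$. Let $S_i\to M'$ be the corresponding finite covers of $S$. Then $H_1(S_1)\oplus H_1(S_2)$ injects into $H_1(M')$. Since $\alpha$ is non-zero on each $S_i$, Poincar\'e duality on these surfaces shows that
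\[
p^*\alpha\cap[S_1]\quad\text{and}\quad p^*\alpha\cap[S_2]
\]
are linearly independent in $H_1(M')$. But $p_*$ maps both to multiples of $\alpha\cap[S]$. So the surjection
\[
p_*\colon p^*\alpha\cap H_2(M')\to\alpha\cap H_2(M)
\]
is not injective. By Poincar\'e duality and $(*)$, its source and target have the same dimension. This is the desired contradiction.
\end{proof}

\end{document}
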